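\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\proof}{\noindent\textbf{Proof:}~}
\newcommand{\qed}{\hfill\rule{5pt}{5pt}\par\medskip}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\CC}{\mathbb C}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Ultralocal structure of classical integrability\\[3pt] for generalized sine-Gordon models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
The dynamical $(a,s)$ structure of complex sine-Gordon is extended to all generalized sine-Gordon models, in any gauge.
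If a field-dependent gauge transformation removes the non-ultralocal matrix $s$, then another one also makes $a$ field independent.
This happens exactly when the gauge algebra lies in a Lagrangian subalgebra of Belavin--Drinfeld type.
Every compact model with abelian gauge group has this property, in particular every homogeneous sine-Gordon model.
A vector-gauged symmetric space model with regular potential has it if and only if the irreducible symmetric space is quasi-split or Hermitian of non-tube type.
As an application, the Lax matrix of the axial $SU(n)$ homogeneous model is obtained as the classical continuum limit of a $U_q(gl_n)$ spin chain.
}

\tableofcontents

\section{Introduction}

The complex sine-Gordon (CSG) model \cite{Pohl,LR,Getm} is an $SU(2)/U(1)$ gauged WZW model with a potential \cite{Bakas}. Other cosets $G/H$ give the generalized sine-Gordon models. These include the homogeneous sine-Gordon (HSG) models, where $H$ is a maximal torus, and the symmetric space sine-Gordon models, which are Pohlmeyer reductions of sigma models \cite{BPS,FGHM}.

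Maillet \cite{Maillet} found that the Poisson bracket of the CSG Lax matrix is non-ultralocal and has a field-dependent $r$-matrix. Avan, Frappat and Ragoucy \cite{AFR} showed that the two parts of $r=a-s$ obey modified Yang--Baxter and reflection equations with non-abelian dynamical shifts. They also explained why this structure is hard to quantize. For general cosets, Delduc, Magro and Vicedo \cite{DMV1,DMV2} work before gauge fixing, where $s$ is constant but non-zero. They obtain a lattice algebra of the type studied by Semenov-Tian-Shansky and Sevostyanov \cite{STSS}, in which neighbouring sites do not commute. The monodromy is treated with the same regularization in \cite{DHM}.

Non-ultralocality depends on the gauge, as the sine-Gordon model already shows, and lattice ultralocalizations are given in \cite{STSS}. The result closest to ours is due to Gomes, Gueuvoghlanian, Sotkov and Zimerman \cite{GGSZ}. By direct computation they found an ultralocal gauge for Toda models on $(SL(2)\times U(1)^{r-1})/U(1)$, a family which contains CSG. To our knowledge, it has not been determined which cosets admit such a gauge. The difficulty is that the transformation must be compatible with the $H$ gauge constraints.

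We answer this question for gauge transformations which depend on the fields, and possibly on the spectral parameter, but not on momenta or derivatives. Section \ref{sec:cl} gives the $(a,s)$ pair and the dynamical Yang--Baxter equation for any model and gauge, then the criterion for ultralocality (Theorem \ref{thm:main}). Section \ref{sec:mod} decides the criterion for abelian gauge groups and for irreducible symmetric spaces. For instance, the reduction of $\CC P^n$ is ultralocal despite its gauge group $U(n-1)$, whereas the reduction of $S^n$ has no ultralocal gauge for $n\geq4$. Section \ref{sec:q} applies the result to lattice quantization and states what remains open.

\section{The classical integrability structure}
\label{sec:cl}

We begin with the data of a model. Let $\mf f=\bigoplus_{j\in\mathbb Z/\nu}\mf f_j$ be a graded complex Lie algebra. It carries a non-degenerate invariant symmetric form $\langle\,,\rangle$ pairing $\mf f_j$ with $\mf f_{-j}$. We assume that $\g=\mf f_0$ is reductive, with connected group $G$, and we fix $\Lambda_\pm\in\mf f_{\pm1}$. The double $\mf d=\g\oplus\g$, with group $D=G\times G$, carries the form
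\begin{equation}
\langle\!\langle X,Y\rangle\!\rangle=\langle X_+,Y_+\rangle-\langle X_-,Y_-\rangle .
\end{equation}
A subspace is \emph{Lagrangian} if it equals its orthogonal. The diagonal $\g_\Delta$ is an example.

The gauge algebra is an isotropic (that is, anomaly free) subalgebra $\h\subset\mf d$ such that $[Z_\pm,\Lambda_\pm]=0$ for all $Z\in\h$. Its group $H$ acts on $G$ by $\gamma\mapsto h_+\gamma h_-^{-1}$. We assume that this action is locally free at generic points.

We use the standard Hamiltonian description \cite{Bow,DMV1,DHM}, with the auxiliary gauge fields eliminated. The fields are $\gamma(x)\in G$ and $A(x)\in\g$. Writing $A[\xi]=\int\langle A,\xi\rangle\,dx$, and a prime for $\partial_x$, the brackets are
\begin{equation}
\{\gamma,\gamma\}=0,\qquad \{A[\xi],\gamma\}=\xi\gamma,\qquad \{A[\xi],A\}=\xi'-[A,\xi].
\label{eq:PB}
\end{equation}
The Lax matrix of the linear problem $\Psi'=L\Psi$ is
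\begin{equation}
L(x,\lambda)=A+\lambda\Lambda_++\lambda^{-1}\Ad_\gamma\Lambda_- ,
\label{eq:Lax}
\end{equation}
and the first class constraints are
\begin{equation}
\langle A,Z_+\rangle-\langle\tilde A,Z_-\rangle=0\quad(Z\in\h),\qquad \tilde A=\gamma^{-1}A\gamma-\gamma^{-1}\gamma' .
\label{eq:con}
\end{equation}
They generate the local action of $H$, under which $L$ transforms as a connection for $h_+$.

A \emph{gauge} is a local slice $\Sigma\subset G$ for the action of $H$, together with an analytic map $\Omega:\Sigma\to G$. The gauge-fixed model has $\gamma(x)\in\Sigma$, the Dirac bracket, and the Lax matrix $L^\Omega=\Ad_\Omega L+\Omega'\Omega^{-1}$. All statements are local in field space, and $\Omega$ may be complex on real fields.

We extend $\Omega$ to a neighbourhood $U$ of $\Sigma$ by $\Omega(h_+\gamma h_-^{-1})=\Omega(\gamma)h_+^{-1}$, and we set $k=(k_+,k_-)=(\Omega,\Omega\gamma)$. The map $k:U\to D$ satisfies
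\begin{equation}
\gamma=k_+^{-1}k_-,\qquad k(h_+\gamma h_-^{-1})=k(\gamma)\,h^{-1}.
\label{eq:k}
\end{equation}
Conversely, every map with these two properties defines a gauge. One has
\begin{equation}
L^\Omega=B+\lambda S_++\lambda^{-1}S_-,\qquad S_\pm=\Ad_{k_\pm}\Lambda_\pm,\qquad (B,B)=\Ad_k(A,\tilde A)+k'k^{-1}.
\label{eq:LO}
\end{equation}
This expression is invariant under local $H$ transformations. Its Dirac bracket may therefore be computed with \eqref{eq:PB}.

For $X\in\g$ we define a vector field $J_X$ on $U$, and a map $R:U\to\mathrm{End}\,\g$, by
\begin{equation}
J_X\gamma=k_+^{-1}Xk_-,\qquad J_Xk_\pm=-(R_\pm X)\,k_\pm,\qquad R_\pm=R\pm\half .
\label{eq:R}
\end{equation}
The relation $R_+-R_-=1$ used here follows by differentiating $\gamma=k_+^{-1}k_-$. Both $J_X$ and $R$ are $H$-invariant. Let $R_{12}$ be the kernel of $R$, so that $\langle X\otimes Y,R_{12}\rangle=\langle X,RY\rangle$. Let $C_j\in\mf f_j\otimes\mf f_{-j}$ be the components of the Casimir tensor, and put
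\begin{equation}
\rho(z)=-\half C_0-\frac{1}{1-z^\nu}\sum_{j=1}^{\nu}z^jC_j .
\end{equation}

\begin{prop}
\label{prop:as}
In any gauge,
\begin{align}
\{L^\Omega_1(x,\lambda),L^\Omega_2(y,\mu)\}={}&\Big(\partial_xa+[a-s,L_1^\Omega(x,\lambda)]+[a+s,L_2^\Omega(x,\mu)]\Big)\delta(x-y)\nonumber\\
&-\big(s(x)+s(y)\big)\,\partial_x\delta(x-y),
\label{eq:as}
\end{align}
where $a=\rho(\lambda/\mu)+\half(R_{12}-R_{21})$ and $s=-\half(R_{12}+R_{21})$.
\end{prop}
\proof
The derivative of $B[X]$ with respect to $A$ is $\Ad_\Omega^{-1}X$. Hence $\{B[X],\gamma\}=J_X\gamma$, and
\begin{equation}
\{B_1,S_{\pm,2}\}=-[R_{21}\pm\half C_0,S_{\pm,2}]\,\delta(x-y).
\label{eq:BS}
\end{equation}
Let $\mathcal D=\partial_x-\mathrm{ad}\,B$. Moving $\gamma$ along $J_X$ at fixed $A$ changes $B$ by $-\mathcal D(R_+X)$. The last bracket in \eqref{eq:PB} is gauge covariant, so it contributes $\int\langle\mathcal DX,Y\rangle$ to $\{B[X],B[Y]\}$. Therefore
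\begin{align}
\{B[X],B[Y]\}&=\int\langle\mathcal DX,Y\rangle-\langle\mathcal D(R_+X),Y\rangle+\langle\mathcal D(R_+Y),X\rangle\nonumber\\
&=\int\langle RX,\mathcal DY\rangle-\langle RY,\mathcal DX\rangle .
\label{eq:BB}
\end{align}
The derivatives in \eqref{eq:BB} give the terms $\partial_xa$ and $\partial_x\delta$ of \eqref{eq:as}. The remainder gives $[R_{12},B_1]-[R_{21},B_2]$.

Invariance of the Casimir tensor reads $[C_j,Y_1]+[C_{j+i},Y_2]=0$ for $Y\in\mf f_i$. It implies $[\rho,B_1+B_2]=0$ and, by telescoping,
\begin{equation*}
[\rho(\lambda/\mu),\lambda^{\pm1}S_{\pm,1}+\mu^{\pm1}S_{\pm,2}]=\pm\half[C_0,\lambda^{\pm1}S_{\pm,1}-\mu^{\pm1}S_{\pm,2}].
\end{equation*}
The terms of \eqref{eq:as} which contain $S_\pm$ thus agree with \eqref{eq:BS}.
\qed

\begin{prop}
\label{prop:dyn}
In any gauge, $R$ satisfies the dynamical modified classical Yang--Baxter equation
\begin{equation}
[RX,RY]-R[X,Y]_R+(J_XR)Y-(J_YR)X=-\tfrac14[X,Y],
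\label{eq:dyn}
\end{equation}
where $[X,Y]_R=[RX,Y]+[X,RY]$. Moreover $[J_X,J_Y]=J_{[X,Y]_R}$.
\end{prop}
\proof
In a faithful representation, \eqref{eq:R} gives
\[
J_XJ_Y\gamma=k_+^{-1}\big([RX,Y]+\half(XY+YX)\big)k_- .
\]
Antisymmetrizing yields the last statement. Applying that statement to $k_+$ gives $(J_XR)Y-(J_YR)X+[R_+X,R_+Y]=R_+[X,Y]_R$, which is \eqref{eq:dyn}.
\qed

The CSG model corresponds to $\nu=1$, $\g=sl_2$, $\langle X,Y\rangle=-\tr XY$, $\h=\CC(\sigma^z,-\sigma^z)$ and $\Lambda_\pm=\mp\frac i4\sigma^z$. With $c=\sqrt{1-\psi\bar\psi}$, a slice and the solution of \eqref{eq:con} are
\begin{equation}
\gamma=\begin{pmatrix}c&-\psi\\ \bar\psi&c\end{pmatrix},\qquad
A=\frac{\bar\psi\bar\pi-\psi\pi}{2}\sigma^z-\Big(c\bar\pi+\frac{\psi'}{2c}\Big)\sigma^++\Big(c\pi+\frac{\bar\psi'}{2c}\Big)\sigma^- .
\end{equation}
Take $\Omega=1$ on the slice. The component of $X\gamma$ along the gauge direction $\sigma^z\gamma+\gamma\sigma^z$ is $\tr(X\gamma\sigma^z)/(4c)$, and $R_+X$ is this number times $\sigma^z$. Hence
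\begin{equation}
R_{12}=\half(\sigma^+\otimes\sigma^-+\sigma^-\otimes\sigma^+)-\frac1{4c}\,\sigma^z\otimes(\psi\sigma^++\bar\psi\sigma^-).
\end{equation}
This reproduces the matrices $a$ and $s$ of \cite{Maillet,AFR}, up to a multiple of the identity.\footnote{Two details differ from the formulas printed in the preprint \cite{AFR}. The coefficient of $\sigma^z$ in $\gamma\sigma^z\gamma^{-1}$ is $1-2\psi\bar\psi$, and the last term of \eqref{eq:as} has the opposite sign.} On the slice, $-2J_{\sigma^z}$ and $-2J_{\sigma^\pm}$ are the dynamical shift operators of \cite{AFR}.

We call a gauge \emph{ultralocal} if $s=0$. To decide when one exists, we need a consequence of Delorme's classification of Lagrangian subalgebras.

\begin{lem}
\label{lem:comp}
Let $\mf q$ be a complex reductive Lie algebra with a non-degenerate invariant symmetric form. Every Lagrangian subalgebra $\mf i\subset\mf q$ has a complement which is a Lagrangian subalgebra.
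\end{lem}
\proof
By \cite[Th\'eor\`eme 1]{Del}, $\mf i=\mf n\oplus\{X+\vartheta X:X\in\mf q'\}\oplus V_0$. Here $\mf n$ is the nilradical of a parabolic subalgebra with Levi factor $\mf q'\oplus\mf q''\oplus\mf z$, the map $\vartheta:\mf q'\to\mf q''$ is an isomorphism of semisimple ideals, and $V_0$ is Lagrangian in the centre $\mf z$.

Choose a triangular decomposition $\mf q'=\mf n'_+\oplus\mf t'\oplus\mf n'_-$. Then $\mf i$ meets the Cartan subalgebra $\mf t'\oplus\vartheta\mf t'\oplus\mf z$ in a Lagrangian subspace. Let $V$ be a Lagrangian complement to it, and let $\mf n^{\rm op}$ be the nilradical opposite to $\mf n$. The space $\mf n^{\rm op}\oplus\mf n'_+\oplus\vartheta\mf n'_-$ is the nilradical of a Borel subalgebra. Its sum with $V$ is therefore a Lagrangian subalgebra. An element of this sum which lies in $\mf i$ has no root components, so it is zero by the choice of $V$.
\qed

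We can now state the main result.

\begin{thm}
\label{thm:main}
The following properties are equivalent.
\begin{itemize}
\item[(i)] The model has an ultralocal gauge.
\item[(ii)] The model has a gauge in which $R$ is a constant antisymmetric solution of the modified classical Yang--Baxter equation, so that
\begin{equation}
\{L^\Omega_1(x,\lambda),L^\Omega_2(y,\mu)\}=\big[r(\lambda/\mu),L^\Omega_1(x,\lambda)+L^\Omega_2(x,\mu)\big]\,\delta(x-y)
\label{eq:ul}
\end{equation}
with the field-independent matrix $r(z)=\rho(z)+R_{12}$.
\item[(iii)] Some $D$-conjugate of $\h$ lies in a Lagrangian subalgebra $\mf l$ such that $\mf d=\g_\Delta\oplus\mf l$.
\end{itemize}
Every $\mf l$ as in (iii) yields a gauge as in (ii), with $\mf l=\{(R_+X,R_-X):X\in\g\}$.
\end{thm}
\proof
Clearly (ii) implies (i).

Assume (iii), with $\Ad_{k_0}\h\subset\mf l$. Let $\mathcal N\subset D$ be the right translate by $k_0$ of the subgroup with Lie algebra $\mf l$. It is stable under right multiplication by $H$. Since $\mf l$ is complementary to $\g_\Delta$, the map $k\mapsto k_+^{-1}k_-$ is a local isomorphism from $\mathcal N$ to $G$. A local inverse satisfies \eqref{eq:k} and so defines a gauge. At every point $dk\,k^{-1}$ takes its values in $\mf l$. Hence $(R_+X,R_-X)$ is the unique element of $\mf l$ whose components differ by $X$, and $R$ is constant. The identity
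\begin{equation}
\langle R_+X,R_+Y\rangle-\langle R_-X,R_-Y\rangle=\langle RX,Y\rangle+\langle X,RY\rangle
\label{eq:null}
\end{equation}
shows that $R$ is antisymmetric. Propositions \ref{prop:as} and \ref{prop:dyn} then give (ii).

Assume now (i), and let $\mathcal N=k(U)$. Its tangent space at $k$, translated on the right to the identity, is $\mf l_k=\{(R_+X,R_-X)\}$. This space is complementary to $\g_\Delta$. It is Lagrangian by \eqref{eq:null}, and it contains $\h_k=\Ad_k\h$ by \eqref{eq:k}. It need not be a subalgebra, and we construct one from it in three steps.

\emph{Step 1.} Let $\nabla$ be the Levi-Civita connection of the bi-invariant metric $\langle\!\langle\,,\rangle\!\rangle$ on $D$. We use the classical fact that a null submanifold of half dimension is totally geodesic. Indeed, if the vector fields $u,v,w$ are tangent to $\mathcal N$, all six terms of the Koszul formula for $\langle\!\langle\nabla_uv,w\rangle\!\rangle$ vanish. Thus $\nabla_uv\in(T\mathcal N)^\perp=T\mathcal N$.

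It follows that $T\mathcal N$ is stable under the curvature tensor, which is $-\frac14[[u,v],w]$ in terms of the Lie bracket of $\mf d$. Moreover, the left-invariant field defined by $Z\in\h$ is tangent to $\mathcal N$, and $\nabla_vZ=\half[v,Z]$ in the left trivialization. At any fixed point $k$ we obtain
\begin{equation}
[[\mf l_k,\mf l_k],\mf l_k]\subset\mf l_k,\qquad[\h_k,\mf l_k]\subset\mf l_k .
\label{eq:triple}
\end{equation}

\emph{Step 2.} By the first inclusion, $\mf e=\mf l_k+[\mf l_k,\mf l_k]$ is a subalgebra. Its orthogonal $\mf e^\perp$ lies in $\mf l_k$ and is an ideal of $\mf e$. By the second inclusion, $\langle\!\langle\h_k,[\mf l_k,\mf l_k]\rangle\!\rangle=\langle\!\langle[\h_k,\mf l_k],\mf l_k\rangle\!\rangle=0$. Hence $\h_k\subset\mf e^\perp$.

The quotient $\mf q=\mf e/\mf e^\perp$ inherits a non-degenerate invariant form, and we claim that it is reductive. The ideal $[\mf e,\mathrm{rad}\,\mf e]$ acts by zero in every finite-dimensional simple $\mf e$-module \cite[I, \S5.3]{Bou}. It is therefore orthogonal to $\mf e$ for every trace form. Since $\mf d$ is reductive, its form is a linear combination of trace forms, namely Killing forms of simple ideals and squares of characters. So $[\mf e,\mathrm{rad}\,\mf e]\subset\mf e^\perp$, and the radical of $\mf q$ is central.

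\emph{Step 3.} The image of $\g_\Delta\cap\mf e$ in $\mf q$ is a Lagrangian subalgebra. Choose a complement by Lemma \ref{lem:comp}, and let $\mf l$ be its inverse image in $\mf e$. This is a Lagrangian subalgebra of $\mf d$, and it contains $\mf e^\perp\supset\h_k$. Finally $\mf l\cap\g_\Delta\subset\mf e^\perp\cap\g_\Delta\subset\mf l_k\cap\g_\Delta=0$, which proves (iii).
\qed

The gauge constructed from $\mf l$ extends, possibly as a multivalued map, to the open orbit of $\Ad_{k_0}^{-1}\mf l$ in $G$. This orbit is dense, since its complement is the zero set of a determinant. In this gauge the transition matrices obey the quadratic Sklyanin bracket, and no regularization is needed.

Allowing $\Omega$ to depend on $\lambda$ and to take values in the group of $\mf f$ does not change the theorem. To see this, write $\Omega^{-1}d\Omega=\omega_\lambda(d\gamma\,\gamma^{-1})$ with $\omega_\lambda:\g\to\mf f$. The computation in the first line of \eqref{eq:BB} shows that the $\partial_x\delta$ term vanishes if and only if
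\begin{equation}
\langle\xi_0,\eta_0\rangle+\langle\omega_\mu\xi_0,\eta\rangle+\langle\xi,\omega_\lambda\eta_0\rangle=0\qquad(\xi,\eta\in\mf f),
\end{equation}
where the index $0$ denotes projection on $\g$. Fixing $\mu$ shows that $\omega_\lambda$ does not depend on $\lambda$. Taking $\xi_0=0$ shows that it is $\g$-valued. Thus $\Omega$ is a gauge in our sense, followed by a field-independent conjugation.

\section{The ultralocal models}
\label{sec:mod}

From now on the model is \emph{compact}: $\g$ and $\h$ are the complexifications of compact Lie algebras $\g_c$ and $\h_c\subset\g_c\oplus\g_c$, and the form is positive on $\g_c$. We fix a Cartan subalgebra $\mf t$, with simple roots $\Pi$, coroots $H_\alpha$ and Weyl group $W$. For $I\subset\Pi$, let $\g_I$ be the associated semisimple subalgebra. Let $\mf n_I^\pm$ be the nilradicals of the two standard parabolic subalgebras with Levi factor $\mf t+\g_I$.

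We use the Belavin--Drinfeld theorem \cite{BD}, in its reductive version \cite{Del}. Up to diagonal conjugation, the Lagrangian subalgebras complementary to $\g_\Delta$ are exactly
\begin{equation}
\mf l(\theta,V)=(\mf n^+_{\Gamma_1}\oplus\mf n^-_{\Gamma_2})+\{(X,\theta X):X\in\g_{\Gamma_1}\}+V .
\label{eq:BD}
\end{equation}
Here $\theta:\Gamma_1\to\Gamma_2$ is an isometry between subsets of $\Pi$, lifted to an isomorphism $\g_{\Gamma_1}\to\g_{\Gamma_2}$. The subspace $V\subset\mf t\oplus\mf t$ is Lagrangian, contains all $(H_\alpha,H_{\theta\alpha})$, and meets the diagonal trivially. These conditions on $V$ include the usual nilpotency condition: \emph{$\theta$ preserves no non-empty subset of $\Gamma_1$}.

We also recall a fact of linear algebra. An isotropic subspace of $\mf t\oplus\mf t$ which meets the diagonal trivially extends to a Lagrangian subspace with the same property.

\begin{thm}
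\label{thm:ab}
Every compact model with abelian gauge algebra has a gauge in which \eqref{eq:ul} holds. This includes the HSG models for every compact simple group and every gauging.
\end{thm}
\proof
After a conjugation we may assume $\h\subset\mf t\oplus\mf t$. Let $\iota_\pm:\h\to\mf t$ be the two projections. It suffices to find $w\in W$ such that $\iota_+-w\iota_-$ is injective. The conjugate $\{(Z_+,wZ_-)\}$ of $\h$ then meets the diagonal trivially, so it lies in an algebra \eqref{eq:BD} with $\Gamma_1=\emptyset$.

Let $p$ be the orthogonal projection of $\mf t$ on the centre $\mf z$ of $\g$. An element of $\wedge^j\mf t$ fixed by the reflection in a root $\alpha$ is killed by contraction with $\alpha$. Hence $(\wedge^j\mf t)^W=\wedge^j\mf z$, and the average of $\wedge^jw$ over $W$ is $\wedge^jp$. Expanding the exterior power of degree $d=\dim\h$ gives
\begin{equation}
\frac1{|W|}\sum_{w\in W}\wedge^d(\iota_+-w\iota_-)=\wedge^d(\iota_+-p\,\iota_-).
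\label{eq:av}
\end{equation}
Suppose that $Z\in\h_c$ and $Z_+=pZ_-$. Isotropy gives $|Z_-|=|Z_+|=|pZ_-|$, so $Z_-=Z_+\in\mf z$. Then $Z$ acts trivially on $G$, and local freeness forces $Z=0$. The right-hand side of \eqref{eq:av} is thus non-zero, and so is one term on the left.
\qed

The axial HSG model is the simplest example. It has $\nu=1$, regular $\Lambda_\pm\in\mf t$ and $\h=\{(Z,-Z):Z\in\mf t\}$. With $V=\h$, the factorization $\gamma=k_+^{-1}k_-$ is the Gauss decomposition, the Cartan part being shared equally. Then $R=\pm\half$ on $\mf n^\pm$, $R=0$ on $\mf t$, and $S_\pm\in\Lambda_\pm+\mf n^\pm$. Since $k'k^{-1}$ and $\Ad_kZ$ both lie in $\mf l$, the constraints lose their derivative term:
\begin{equation}
\langle B,\Ad_{k_+}Z+\Ad_{k_-}Z\rangle=0\qquad(Z\in\mf t).
\label{eq:con2}
\end{equation}

For $\g=sl_n$, let $P^\pm_i$ be the spectral projectors of $S_\pm$. They are triangular with diagonal $E_{ii}$. Then \eqref{eq:con2} is solved by
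\begin{equation}
L^\Omega=(B^++\lambda S_+)+(B^-+\lambda^{-1}S_-),\qquad \tr(B^\pm P_i^\pm)+B^\pm_{ii}=0,
\label{eq:HSG}
\end{equation}
where $B^+$ is lower triangular and $B^-$ is upper triangular. The off-diagonal entries of $B^\pm$ and $S_\pm$ are coordinates on the gauge-fixed phase space.

For CSG one has $\Omega=c^{-1/2}\left(\begin{smallmatrix}c&\psi\\0&1\end{smallmatrix}\right)$. In terms of the shifted momenta $\beta=\pi+\bar\psi'/(2c^2)$ and $\bar\beta=\bar\pi-\psi'/(2c^2)$,
\begin{equation}
L^\Omega=\half(\psi\beta+\bar\psi\bar\beta)\sigma^z+\beta\sigma^--\bar\beta\sigma^+-\frac{i\lambda}4(\sigma^z-2\psi\sigma^+)+\frac i{4\lambda}(\sigma^z+2\bar\psi\sigma^-).
\end{equation}
Up to conventions this special case is contained in \cite{GGSZ}. It reflects the known relation between CSG and the massive Thirring model \cite{BG}.

We turn to non-abelian gauge algebras. Let $F/G$ be an irreducible compact symmetric space, so that $\nu=2$. Let $\Lambda_\pm$ be regular elements of a Cartan subspace of $\mf f_1$, and let $\mf m$ be their centralizer in $\g$. The vector gauging is $\h=\{(Z,Z):Z\in\mf m\}$. The space is called \emph{quasi-split} when $\mf m$ is abelian, which includes the group manifolds.

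\begin{thm}
\label{thm:ss}
The symmetric space sine-Gordon model of $F/G$, with regular $\Lambda_\pm$ and vector gauging, has an ultralocal gauge if and only if $F/G$ is quasi-split or is one of the Hermitian spaces of non-tube type:
\begin{equation*}
\frac{SU(p+n)}{S(U(p)\times U(n))}\ \ (p<n),\qquad\frac{SO(2n)}{U(n)}\ \ (n\ \text{odd}),\qquad\frac{E_6}{SO(10)\times U(1)} .
\end{equation*}
\end{thm}
\proof
The quasi-split case follows from Theorem \ref{thm:ab}. The remaining spaces, with $\mf s=[\mf m,\mf m]\neq0$, are the following \cite[Appendix C]{Knapp}. Here $sp(n)$ has rank $n$.
\begin{center}
\begin{tabular}{l|l|l}
type&$\g$&$\mf s$\\ \hline
AII&$sp(n)$&$sl_2^{\,n}$\\
AIII, $n-p\geq2$&$s(gl_p\oplus gl_n)$&$sl_{n-p}$\\
BDI, $n-p\geq3$&$so_p\oplus so_n$&$so_{n-p}$\\
CII, $p\leq n$&$sp(p)\oplus sp(n)$&$sl_2^{\,p}\oplus sp(n-p)$\\
DIII&$gl_n$&$sl_2^{\,\lfloor n/2\rfloor}$\\
EIII&$so_{10}\oplus\CC$&$sl_4$\\
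EIV&$f_4$&$so_8$\\
EVI&$so_{12}\oplus sl_2$&$sl_2^{\,3}$\\
EVII&$e_6\oplus\CC$&$so_8$\\
EIX&$e_7\oplus sl_2$&$so_8$\\
FII&$so_9$&$so_7$
\end{tabular}
\end{center}
In the classical cases the embeddings are the usual block diagonal ones.

\emph{Existence.} Suppose that $\mf m=\g_I+\mf t_{\mf m}$ with $\mf t_{\mf m}=\mf m\cap\mf t$. Suppose also that some $w\in W$ maps $I$ into $\Pi$ and fixes no non-zero vector of $\mf t_{\mf m}$. Take $\Gamma_1=I$, let $\theta$ be induced by $w$, and choose $V\supset\{(Z,wZ):Z\in\mf t_{\mf m}\}$. Then the conjugate of $\h$ by $(1,w)$ lies in $\mf l(\theta,V)$, and Theorem \ref{thm:main} applies. It remains to find $w$. In the Hermitian cases the centre $\mf z$ of $\g$ acts on $\mf f_1$ without kernel, so $\mf m\cap\mf z=0$.

For AIII, $I=\{\alpha_1,\dots,\alpha_{n-p-1}\}$ in the factor $gl_n$. For DIII with $n$ odd, $I=\{\alpha_1,\alpha_3,\dots,\alpha_{n-2}\}$. In both cases let $w$ be the cyclic shift of the coordinates in each $gl$ factor. It sends each $\alpha_i\in I$ to $\alpha_{i+1}\in\Pi$, and its fixed space is $\mf z$.

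For EIII, the vector representation of $so_{10}$ restricts to $\mf s$ either as $6+1^4$ or as $4+\bar4+1^2$. In the first case $\mf s$ would have no invariant in $\mf f_1=16+\overline{16}$, whereas it fixes $\Lambda_+$. Hence $I=\{\alpha_1,\alpha_2,\alpha_3\}$, where $\alpha_i=e_i-e_{i+1}$. The centre of $\mf m$ is a line $\CC\xi$, which we may take in $\mf t$. Consider the two Weyl group elements
\[
w_\pm:\quad e_i\mapsto e_{i+1}\ \ (i\leq3),\qquad e_4\mapsto\pm e_5,\qquad e_5\mapsto\pm e_1 .
\]
Both map $I$ into $\Pi$. Their fixed spaces $\mf z\oplus\CC(1,1,1,1,\pm1)$ are orthogonal to $I$, so they can meet $\mf t_{\mf m}$ only along $\xi$. They cannot both contain $\xi$, since their intersection is $\mf z$. One of $w_\pm$ is therefore suitable.

\emph{Obstruction.} Suppose that a conjugate of $\h$ lies in $\mf l(\theta,V)$. By the Levi--Malcev theorem we may conjugate $[\h,\h]$ into the graph of $\theta$. Its two projections $\mf s_+$ and $\mf s_-=\theta\mf s_+$ are both $G$-conjugate to $\mf s$. After a further conjugation inside the graph, there is a non-empty $I\subset\Gamma_1$ such that $\mf t+\g_I$ is a minimal Levi subalgebra containing $\mf s_+$. Then $\mf t+\g_{\theta I}$ is a minimal one containing $\mf s_-$.

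The minimal Levi subalgebras containing $\mf s$ are the centralizers of the Cartan subalgebras of the centralizer of $\mf s$. They are therefore all conjugate, and so $\g_I$ and $\g_{\theta I}$ are conjugate. In each remaining case we show that $\theta$ preserves a non-empty set, which is a contradiction.
\begin{itemize}
\item AII, CII, EIV. The projection of $\mf s$ on each simple factor of $\g$ is semisimple of maximal rank. Hence $I=\Pi=\theta I$.
\item BDI. The centralizer of $\mf s$ is $so_p\oplus so_p$, so $\g_I$ is conjugate to $so_{n'}$ with $n'=n-2\lfloor p/2\rfloor\geq3$. This algebra has a single non-trivial irreducible summand in $\CC^n$. A standard Levi subalgebra of $so_n$ is a sum of $gl$ blocks and one $so$ block, and every $gl$ block of size at least two contributes two such summands. Thus $I$ and $\theta I$ both equal the terminal subdiagram defining $so_{n'}$.
\item DIII with $n$ even. Here $I=\{\alpha_1,\alpha_3,\dots,\alpha_{n-1}\}$ is the only set of $n/2$ mutually orthogonal simple roots. Hence $\theta I=I$.
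\item EVI. Here $\mf f_1$ consists of pairs of half-spinors. A generic half-spinor has stabilizer $sl_6\subset so_{12}$ \cite{Igusa}, under which $32=1+\wedge^2\CC^6+\wedge^4\CC^6+1$. A generic pair of two-forms can be block diagonalized simultaneously, so $\mf s$ is the block diagonal $sl_2^{\,3}\subset sl_6$. The only subsets of $\Pi$ with the corresponding action on $\CC^{12}$ are $\{\alpha_1,\alpha_3,\alpha_5\}$ and $\{\alpha_1,\alpha_3,\alpha_6\}$. Passing from one to the other requires an odd number of sign changes, so they are not $W$-conjugate. Hence $\theta I=I$.
\item EVII, EIX. The subdiagrams of type $A$ have rank at most $6$, and $so_8$ does not embed in $sl_7$. So $I$ contains the unique trivalent node together with its three neighbours, and $\theta$ fixes this node.
\item FII. Since $so_7$ does not embed in $sl_4$, the set $I$ contains the unique short simple root, and $\theta$ fixes it.
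\end{itemize}
This exhausts the table.
\qed

The obstruction uses only the two projections of $\h$. It therefore also holds for all asymmetric gaugings $\h=\{(Z,\tau Z)\}$, where $\tau$ is an isometric automorphism of $\mf m$.

In rank one every non-zero $\Lambda_\pm$ in the Cartan subspace is regular. The reductions of $S^2$, $S^3$ and $\CC P^n$ thus have an ultralocal gauge. Those of $S^n$ $(n\geq4)$, $\mathbb HP^n$ and $\mathbb OP^2$ have none. For $\CC P^n$ the map $\theta$ is the shift $\alpha_i\mapsto\alpha_{i+1}$, $1\leq i\leq n-2$, so $R$ is of Cremmer--Gervais type \cite{CG}. Solutions of this type also arise when the dynamical Calogero--Moser $r$-matrix is gauged to a constant one \cite{FP}.

\section{Lattice quantization and open problems}
\label{sec:q}

The programme outlined in \cite{AFR} requires a quasi-associative dynamical reflection algebra. When \eqref{eq:ul} holds, one may instead look for an ordinary $RLL$ algebra. We do this for the axial $SU(n)$ HSG model \eqref{eq:HSG}, whose case $n=2$ is CSG. The algebraic ingredients are standard \cite{Jimbo,FRT}, and the use of alternating sites goes back to \cite{FR,DdV}. What has to be shown is that a suitable choice of representations reproduces \eqref{eq:HSG}.

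Let $q=e^{-i\hbar/2}$ and $\mathsf R(\lambda,\mu)=\lambda\mathsf R_{12}-\mu\mathsf R_{21}^{-1}$, where
\begin{equation}
\mathsf R_{12}=q\sum_iE_{ii}\otimes E_{ii}+\sum_{i\neq j}E_{ii}\otimes E_{jj}+(q-q^{-1})\sum_{i<j}E_{ij}\otimes E_{ji}.
\end{equation}
The algebra $U_q(gl_n)$ is generated by a lower triangular matrix $T$ and an upper triangular matrix $\bar T$, with $T_{ii}\bar T_{ii}=\bar T_{ii}T_{ii}=1$. The relations are $\mathsf R_{12}X_1Y_2=Y_2X_1\mathsf R_{12}$ for $(X,Y)=(T,T)$, $(\bar T,\bar T)$ and $(\bar T,T)$.

Adding multiples of the identity to $\Lambda_\pm$ only shifts $L^\Omega$ by a constant scalar. We may thus assume that $\Lambda_\pm=\mathrm{diag}(\Lambda_{\pm,i})$ are invertible. For a lattice spacing $\eps$, define on two copies of the algebra
\begin{equation}
\ell^+(\lambda)=\Lambda_+^{1/2}\big(T+\eps\lambda\bar T\big),\qquad\ell^-(\lambda)=\Lambda_-^{1/2}\big(\bar T+\eps\lambda^{-1}T\big).
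\end{equation}
We let them act on the Verma modules generated by vectors $v_\pm$ such that
\begin{equation}
\ell^\pm_{ij}\,v_\pm=0\quad(i>j),\qquad\ell^\pm_{ii}\,v_\pm=(1+\eps\lambda^{\pm1}\Lambda_{\pm,i})\,v_\pm .
\label{eq:vac}
\end{equation}
The weights of these modules are thus fixed by the mass parameters of the field theory. Each cell $m=1,\dots,N$ of the chain carries one such pair, with Lax operator $\ell_m=\ell_m^+\ell_m^-$.

\begin{prop}
The transfer matrices $t(\lambda)=\tr\ell_N(\lambda)\cdots\ell_1(\lambda)$ commute. In the classical limit one has $\ell_m=1+\eps L^\Omega(m\eps,\lambda)+O(\eps^2)$, with $L^\Omega$ given by \eqref{eq:HSG}, and the lattice Poisson bracket tends to \eqref{eq:ul} as $\eps\to0$.
\end{prop}
\proof
The matrix $T+\lambda\bar T$ obeys $\mathsf R(\lambda,\mu)\ell_1(\lambda)\ell_2(\mu)=\ell_2(\mu)\ell_1(\lambda)\mathsf R(\lambda,\mu)$ \cite{Jimbo,FRT}. This relation is preserved by rescaling $\lambda$, by scalar factors, and by constant diagonal factors. It therefore holds for $\ell^\pm$ and for the monodromy matrix, which gives commutativity.

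Expanding in $\hbar$ gives $\mathsf R(\lambda,\mu)=(\lambda-\mu)\big(1+i\hbar r+O(\hbar^2)\big)$, with
\begin{equation}
r=-\frac12\,\frac{\lambda+\mu}{\lambda-\mu}\sum_{i,j}E_{ij}\otimes E_{ji}-\frac12\sum_{i<j}\big(E_{ij}\otimes E_{ji}-E_{ji}\otimes E_{ij}\big).
\end{equation}
Up to a scalar, this is $\rho+R_{12}$ for the axial HSG model with $\langle X,Y\rangle=-\tr XY$.

The quantum determinant is central, and its value is read off from \eqref{eq:vac}. The classical limit of a site is therefore a matrix $\ell^\pm=X+yY$, where $y=\eps\lambda^{\pm1}$ and $X$, $Y$ have opposite triangularity. Dropping the index $\pm$, it satisfies
\begin{equation}
\{\ell_1,\ell_2\}=[r,\ell_1\ell_2],\qquad X_{ii}Y_{ii}=\Lambda_i,\qquad\det(X+yY)=\prod_i(1+y\Lambda_i).
\label{eq:cl}
\end{equation}
The second relation gives $\det X\det Y=\prod_i\Lambda_i$. For $X$ close to $1$, the third is then equivalent to the $n$ equations $\det(X-Y/\Lambda_i)=0$.

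Put $X=1+\eps B$. Let $S$ have the same off-diagonal entries as $Y$, and diagonal $\Lambda$. Then $Y=S-\eps\,\mathrm{diag}(\Lambda_jB_{jj})+O(\eps^2)$. The adjugate of $1-S/\Lambda_i$ is $\prod_{j\neq i}(1-\Lambda_j/\Lambda_i)$ times the spectral projector $P_i$ of $S$. Hence
\begin{equation}
\eps^{-1}\det(X-Y/\Lambda_i)=\prod_{j\neq i}(1-\Lambda_j/\Lambda_i)\,\big(\tr(BP_i)+B_{ii}\big)+O(\eps).
\end{equation}
The product is non-zero because $\Lambda$ is regular. The last factor equals $2B_{ii}$ plus a function of off-diagonal entries. By the implicit function theorem, the $B_{ii}$ are analytic functions of $\eps$ and of the off-diagonal entries, and at $\eps=0$ they obey the constraints in \eqref{eq:HSG}. This proves the expansion of $\ell_m$.

Finally, each of the matrices $u=(\ell^\pm-1)/\eps$ satisfies $\{u_1,u_2\}=\eps^{-1}[r,u_1+u_2]+[r,u_1u_2]$, and different sites commute. Since $\delta_{mm'}/\eps\to\delta(x-y)$, their sum obeys \eqref{eq:ul} in the limit.
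\qed

The tensor product of the vectors \eqref{eq:vac} is a pseudo-vacuum, so the nested Bethe ansatz applies in its usual form \cite{BR}. With $f(\lambda,\mu)=(q\lambda-q^{-1}\mu)/(\lambda-\mu)$, it gives eigenvalues
\begin{equation}
\sum_{i=1}^n(1+\eps\lambda\Lambda_{+,i})^N(1+\eps\lambda^{-1}\Lambda_{-,i})^N\prod_{z\in\mathcal Z_{i-1}}f(\lambda,z)\prod_{z\in\mathcal Z_i}f(z,\lambda).
\end{equation}
Here $\mathcal Z_i$ is the set of Bethe roots of level $i$, with $\mathcal Z_0=\mathcal Z_n=\emptyset$. The Bethe equations state that the poles at these roots cancel.

Several questions remain open. The ultralocal gauge is complex, and we have not constructed a Hermitian structure on the chain which reproduces the reality conditions of the compact model. The continuum limit has been established only at the classical level. Its quantum version requires a choice of vacuum and a renormalization, which should account for the counterterms discussed in \cite{DH}. For $\CC P^n$, the constant $r$-matrix is now known, but a lattice Lax operator has still to be found. Finally, the obstruction in Theorem \ref{thm:ss} does not cover transformations that depend on momenta or derivatives, or that are non-local. For the excluded spaces, equation \eqref{eq:dyn} and the braided algebras of \cite{DMV2} remain the natural starting points.

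\end{document}
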